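\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\nq}{{\neq}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title[Blow-up Suppression with Arbitrary Viscosity]{Blow-up suppression in a chemotaxis-fluid system with arbitrary viscosity}
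\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Patlak-Keller-Segel-Navier-Stokes system with the force $n\na c$ near the Couette flow. For any cell mass, we prove global regularity and dispersal of the cells under conditions that do not involve the viscosity $\nu$, so that the Euler case $\nu=0$ is included. The main tool is a time-averaged inviscid damping estimate that requires only $L^2$ control of the vorticity. We also raise the threshold in S.~He's enhanced dissipation theorem from $\nu^{1/2}$ to the conjectured size $\nu^{1/3}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
The subject of this paper is the following Patlak-Keller-Segel-Navier-Stokes (PKS-NS) system on $\T\times\R$, where $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{PKSNS}
\left\{\begin{aligned}
&\pa_tn+v\cdot\na n+\kappa\na\cdot(n\na c)=\kappa\Delta n,\qquad (1-\Delta)c=n,\\
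&\pa_tv+(v\cdot\na)v+\na p=\nu\Delta v+\kappa n\na c,\qquad \na\cdot v=0,\\
&n(0)=n_\ini,\qquad v(0)=v_\ini.
\end{aligned}\right.
\end{equation}
Cells of density $n$ diffuse, climb the gradient of a chemical $c$ that they produce, and are carried by a fluid with velocity $v$ and pressure $p$. They act back on the fluid through the force $\kappa n\na c$. The biological time scale is $\kappa^{-1}$, and $\nu\ge0$ is the viscosity.

The model without fluid goes back to C.~Patlak \cite{Patlak} and to E.~Keller and L.~Segel \cite{KS}. On the plane, with $-\Delta c=n$, solutions of mass below $8\pi$ are global, while those of larger mass and finite second moment blow up \cite{JL,BDP}. For a planar version of \eqref{PKSNS}, the same critical mass was identified by Y.~Gong and S.~He \cite{GH}.

A flow can prevent the blow-up. For prescribed flows this was shown by A.~Kiselev and X.~Xu \cite{KX} and by J.~Bedrossian and S.~He \cite{BH}; see \cite{KT} for a random shear. For Navier-Stokes flows coupled to the cells by buoyancy, L.~Zeng, Z.~Zhang and R.~Zi \cite{ZZZ} proved suppression near the Couette flow. Later work treats the Poiseuille and Taylor-Couette flows \cite{LXX,Wang}, the whole plane \cite{CWY}, three dimensions \cite{CWWW}, and the fully parabolic system \cite{CCWZ}. The fluid is viscous in all of these coupled results. Z.~Hu, A.~Kiselev and Y.~Yao \cite{HKY} found a different mechanism for Darcy flow.

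Write $v=(y,0)+u$ and $\omega=\na^\perp\cdot u$, with $\na^\perp=(-\pa_y,\pa_x)$. Then \eqref{PKSNS} becomes
\begin{equation}\label{Couette}
\left\{\begin{aligned}
&\pa_tn+y\pa_xn+u\cdot\na n+\kappa\na\cdot(n\na c)=\kappa\Delta n,\qquad (1-\Delta)c=n,\\
&\pa_t\omega+y\pa_x\omega+u\cdot\na\omega=\nu\Delta\omega+\kappa\na^\perp\cdot(n\na c).
\end{aligned}\right.
\end{equation}
When $n=0$, Sobolev perturbations of size $\nu^{1/2}$ are stable by J.~Bedrossian, V.~Vicol and F.~Wang \cite{BVW}. The size $\nu^{1/3}$ was reached by N.~Masmoudi and W.~Zhao \cite{MZ}, and then with other methods by D.~Wei and Z.~Zhang \cite{WZ} and by N.~Knobel \cite{Knobel}. When also $\nu=0$, inviscid damping holds in Gevrey classes \cite{BM} and fails at low Sobolev regularity \cite{LZ}.

Our starting point is the theorem of S.~He \cite[Theorem 1.1]{He}, which to our knowledge is the best large-mass result for \eqref{Couette}. It gives global regularity, and enhanced dissipation at the rate $\kappa^{1/3}|\pa_x|^{2/3}$, provided that $s\ge5$ and
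\begin{equation}\label{He}
\|\omega_\ini\|_{H^s}\le\ep\nu^{1/2},\qquad \kappa=\ep\nu,\qquad 0<\nu\le1,\qquad 0<\ep\le\ep_0(\|n_\ini\|_{L^1\cap H^s}).
\end{equation}
Two problems are left open there. One is to replace $\ep\nu^{1/2}$ by $\ep\nu^{1/3}$ \cite[Remark 1.2]{He}. The other is to describe the dynamics when the biological time scale is much shorter than the viscous one, so that the cells might destabilize the flow \cite[Remark 1.3]{He}. We address both.

We call the data \emph{$K$-admissible}, for $K\ge1$, if
\[
n_\ini\ge0,\quad \|n_\ini\|_{L^1}+\|n_\ini\|_{H^5}\le K,\quad \na\cdot u_\ini=0,\quad \na u_\ini\in H^5,\quad \int_\T u^{(2)}_\ini\,dx=0.
\]
Let $f_0$ be the horizontal average of $f$, and let $f_\nq=f-f_0$. Let $\bar n(\tau,y)$ solve the one-dimensional problem
\begin{equation}\label{1D}
\pa_\tau\bar n+\pa_y(\bar n\,\pa_y\bar c)=\pa_y^2\bar n,\qquad (1-\pa_y^2)\bar c=\bar n,\qquad \bar n(0)=(n_\ini)_0.
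\end{equation}
The first theorem places no condition on the viscosity.

\begin{theorem}\label{thm:A}
For every $K\ge1$ and $\beta\in(0,1)$ there is $\ep=\ep(K,\beta)>0$ with the following property. Suppose that the data are $K$-admissible and that
\begin{equation}\label{condA}
\nu\ge0,\qquad 0<\kappa\le\ep^{48},\qquad \|u_\ini\|_{H^1}\le\ep\kappa^{5/8}.
\end{equation}
Then the regular solution of \eqref{Couette} is global. For all $t\ge0$ it satisfies
\begin{gather}
\|\omega(t)\|_{L^2}\le\beta,\qquad \|n_0(t)-\bar n(\kappa t)\|_{L^2}\le\beta,\qquad \|n_\nq(t)\|_{L^2}\le Ke^{-\kappa t^3/12}+\beta,\label{estA}\\
\|n(t)\|_{L^2}\le C(K,\beta)(1+\kappa t)^{-1/4}.\label{decayA}
\end{gather}
\end{theorem}

The second theorem gives the exponent $1/3$.

\begin{theorem}\label{thm:B}
There is a universal $\ep_*>0$, and for every $K\ge1$ there are $\ep_1(K)\in(0,1)$ and $C(K)$, with the following property. Suppose that the data are $K$-admissible and that
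\begin{equation}\label{condB}
0<\nu\le1,\qquad 0<\kappa\le\ep_1\nu^{5/6},\qquad \|\omega_\ini\|_{H^5}\le\ep_*\mu^{1/3},\qquad \mu:=\min\{\kappa,\nu\}.
\end{equation}
Then the regular solution of \eqref{Couette} is global, and for all $t\ge0$
\begin{equation}\label{estB}
\big\|e^{\frac12\mu^{1/3}|\pa_x|^{2/3}t}n_\nq\big\|_{L^2}+\mu^{-1/3}\big\|e^{\frac12\mu^{1/3}|\pa_x|^{2/3}t}\omega_\nq\big\|_{L^2}\le C(K).
\end{equation}
\end{theorem}

\begin{rmk}
If $\kappa=\ep\nu$, then $\mu=\kappa$ and $\ep\nu^{1/3}=\ep^{2/3}\mu^{1/3}$. Hence Theorem \ref{thm:B} contains the result under \eqref{He} and proves the conjecture in \cite[Remark 1.2]{He}. It also allows $\kappa\gg\nu$, and $\ep_*$ does not depend on the cells. Neither theorem needs the second moment assumption of \cite{He}.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm:A} the ratio $\kappa/\nu$ is arbitrary, and no derivative of $\omega_\ini$ has to be small. We know of no earlier result in which a shear flow suppresses chemotactic blow-up in an actively coupled Euler fluid. The theorem makes no claim that $\omega_\nq$ decays. We do not claim that the exponents $5/8$ and $5/6$ are optimal. The exponent $5/6$ also occurs for the Boussinesq system \cite{ZZ}.
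\end{rmk}

\begin{rmk}
The coordinates, the bootstrap framework and the arctangent multipliers come from \cite{BVW,He}; see also \cite{DWZ}. The weights that control echoes are variants of those in \cite{WZ,Knobel}. In particular, Lemma \ref{lem:tri} is a version of the main nonlinear estimate of \cite{Knobel}. We prove it because we need it in $H^5$ and with a $k$-dependent exponential weight. Subtracting a linear solution is a known device; see, e.g., \cite{NZ}. The main new step is Lemma \ref{lem:damp}, together with its use up to the time at which the cells have dispersed. That lemma is inspired by the kinetic averaging lemmas \cite{DL}. D.~Guo and X.~Luo have obtained other damping results below Gevrey regularity, for Sobolev data on long time intervals \cite{GL1} and for nonnegative bounded vorticity in horizontally unbounded domains \cite{GL2}.
\end{rmk}

Section \ref{sec:sketch} reduces the theorems to two bootstrap propositions. Section \ref{sec:fluid} treats the fluid. Section \ref{sec:cell} treats the cells and closes both bootstraps. The appendix contains the auxiliary lemmas.

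\section{Sketch of the Proof}\label{sec:sketch}
Let $N,\Om,U$ denote $n,\omega,u$ in the variables $(z,y)=(x-ty,y)$. Put
\[
\pa_y^t=\pa_y-t\pa_z,\qquad \na_L=(\pa_z,\pa_y^t),\qquad \Delta_L=\na_L\cdot\na_L,\qquad \cG=\na_L(1-\Delta_L)^{-1},\qquad \Lambda=|\pa_z|.
\]
The system now reads
\begin{align}
&\pa_tN+U\cdot\na_LN-\kappa\Delta_LN=-\kappa\na_L\cdot(N\cG N),\label{eqN}\\
&\pa_t\Om+U\cdot\na_L\Om-\nu\Delta_L\Om=\cF:=\kappa\na_L^\perp\cdot(N\cG N)=\kappa\big(\pa_zN\,\cG^{(2)}N-\pa_y^tN\,\cG^{(1)}N\big).\label{eqOm}
\end{align}
Here $U_\nq=\na_L^\perp\Delta_L^{-1}\Om_\nq$, $U_0^{(2)}=0$ and $\pa_yU_0^{(1)}=-\Om_0$. Averaging the momentum equation gives
\begin{equation}\label{eqU0}
\pa_tU_0^{(1)}-\nu\pa_y^2U_0^{(1)}=(U^{(2)}\Om)_0+\kappa(N\cG^{(1)}N)_0.
\end{equation}

For a frequency $r=(k,\eta)\in\mathbb Z\times\R$, write $r_t=(k,\eta-kt)$. For $a\in\{1,2\}$ and $\iota>0$ define
\[
g_a(t,r)=\sum_{j\ne0}\frac1{\lan k-j\ran^2}\,\frac{|j|^a}{j^2+(\eta-jt)^2},\qquad
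\gamma_\iota(t,r)=\frac{\iota^{1/3}|k|^{2/3}}{1+\iota^{2/3}|k|^{4/3}(t-\eta/k)^2}\mathbf 1_{k\ne0}.
\]
The proof of Theorem \ref{thm:A} uses the multiplier
\[
M(t,r)=8-\sum_{j\ne0}\frac{\arctan(t-\eta/j)}{\lan k-j\ran^2}-\arctan\big(\kappa^{1/3}|k|^{2/3}(t-\eta/k)\big)\mathbf 1_{k\ne0}.
\]
It satisfies $1\le M\le15$ and $-\pa_tM=g_2+\gamma_\kappa$. The proof of Theorem \ref{thm:B} uses
\[
A(t,r)=\lan r\ran^5\exp\Big(\tfrac12\mu^{1/3}\sigma(k)t-\Gamma_1-\Gamma_2\Big),\qquad
\Gamma_1=\int_0^t\gamma_\mu\,dt',\qquad \Gamma_2=\int_0^tg_1\,dt'.
\]
Here $\sigma(k)=\min\{|k|,k_*\}^{2/3}$. The cutoff $k_*\ge1$ makes the weighted norms finite a priori and will be sent to infinity. The functions $\Gamma_1,\Gamma_2$ are bounded by a universal constant. The dissipation attached to $A$ is
\[
\cD_\iota(F)=\|\sqrt{g_1}AF\|_2^2+\mu^{1/3}\|\Lambda^{1/3}AF\|_2^2+\iota\|\na_LAF\|_2^2,\qquad \iota\ge\mu.
\]

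The local theory, including the continuation criterion, is discussed in the appendix.

\begin{theorem}\label{thm:local}
Let $\kappa>0$ and $\nu\ge0$. Take admissible data with $n_\ini,\omega_\ini\in H^s$, $5\le s\in\mathbb N$. There is a unique maximal solution with $N,\Om\in C([0,T_{\max});H^s)$ and $N\in L^2_{\rm loc}([0,T_{\max});H^{s+1})$. The density is nonnegative and its mass is conserved. If $T_{\max}<\infty$, then $\|N(t)\|_2$ is unbounded on $[0,T_{\max})$.
\end{theorem}

For Theorem \ref{thm:A}, we observe that a density which is small in $L^2$ stays small in any incompressible flow, whatever its mass. The solution of \eqref{1D} eventually becomes small. It therefore suffices to follow the system for a time of order $\kappa^{-1}$. We compare $N$ with
\[
N^\app=\bar N+N^\lin,\qquad \bar N(t,y)=\bar n(\kappa t,y),\qquad \pa_tN^\lin=\kappa\Delta_LN^\lin,\qquad N^\lin(0)=(n_\ini)_\nq.
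\]
Set $\theta(t)=e^{-\kappa^{1/3}t}$. Lemma \ref{lem:1D} and the inequality $\int_0^t|r_{t'}|^2dt'\ge k^2t^3/12$ give
\begin{equation}\label{app}
\begin{gathered}
\|\bar N\|_{H^5}\lesssim_K1,\qquad \|N^\lin\|_{H^5}\le Ke^{-\kappa t^3/12}\lesssim_K\frac{\theta}{1+\kappa^{1/3}t},\\
\|\pa_y^tN^\app\|_{H^4}\lesssim_K1+\kappa^{-1/3}\theta.
\end{gathered}
\end{equation}
Let $P=N-N^\app$, so that $P(0)=0$. Put $\|F\|_X=\|\lan\pa_z\ran^{2/3}F\|_2$ and $W=2\ep\kappa^{5/8}$. The first set of \textbf{Hypotheses}, on an interval $[0,T]\subset[0,T_{\max})$, is
\begin{equation}\label{HA}
\int_0^t\|\cF\|_2\,dt'\le\frac W2,\qquad \|P(t)\|_X\le1.
\end{equation}

\begin{pro}\label{pro:A}
Let $K,\tau_*\ge1$, and let $\ep$ be small enough in terms of $K$ and $\tau_*$. Take $K$-admissible data satisfying \eqref{condA}. If \eqref{HA} holds on $[0,T]$ with $T\le\tau_*/\kappa$, then on the same interval
\[
\int_0^t\|\cF\|_2\,dt'\le\frac W4,\qquad \|P(t)\|_X\le\kappa^{1/4}.
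\]
\end{pro}

For Theorem \ref{thm:B}, the \textbf{Hypotheses} are
\begin{equation}\label{HB}
\|A\Om(t)\|_2^2+\frac14\int_0^t\cD_\nu(\Om)\,dt'\le4\ep_*^2\mu^{2/3},\qquad \|AN(t)\|_2\le2\cB.
\end{equation}

\begin{pro}\label{pro:B}
There are a universal $\ep_*$ and constants $\cB(K)\ge K$ and $\ep_1(K)$, all independent of $k_*$, with the following property. Take $K$-admissible data satisfying \eqref{condB}. If \eqref{HB} holds on $[0,T]$, then it holds there with both right-hand sides halved.
\end{pro}

The theorems follow from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $H^2\subset L^\infty$, there is a universal $C_0\ge1$ with $\|\na c\|_\infty\le C_0\|\na n\|_2$. Therefore
\begin{equation}\label{small}
\frac12\frac d{dt}\|n\|_2^2=-\kappa\|\na n\|_2^2+\kappa\int n\na c\cdot\na n\le-\kappa(1-C_0\|n\|_2)\|\na n\|_2^2.
\end{equation}
Let $b=\beta/(4C_0)$. By Lemma \ref{lem:1D} there is $\tau_*=\tau_*(K,b)\ge1$ such that $\|\bar n(\tau)\|_2\le b$ for $\tau\ge\tau_*$. Put $T_*=\tau_*/\kappa$ and take $\ep$ small. By Proposition \ref{pro:A}, Theorem \ref{thm:local} and continuity, we have $T_{\max}>T_*$, and the conclusions of the proposition hold on $[0,T_*]$. On that interval $\|P\|_2\le\kappa^{1/4}$, and $\|\omega\|_2\le W$ by \eqref{enstrophy} below. This gives \eqref{estA} and \eqref{decayA} for $t\le T_*$. Moreover,
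\[
\|n(T_*)\|_2\le b+Ke^{-1/(12\kappa^2)}+\kappa^{1/4}\le2b<\frac1{2C_0}.
\]
By \eqref{small}, $\frac d{dt}\|n\|_2^2\le-\kappa\|\na n\|_2^2$ for $t\ge T_*$. Hence $\|n\|_2\le2b$ from then on, and $T_{\max}=\infty$. For $t\ge T_*$ we get $\|n_\nq\|_2\le2b$, $\|n_0-\bar n(\kappa t)\|_2\le3b$, and
\[
\|\omega(t)\|_2\le W+C_0\kappa\int_{T_*}^\infty\|\na n\|_2^2\,dt'\le W+4C_0b^2\le\beta.
\]
Finally, splitting frequencies at $\rho\in(0,1)$ gives $\|n\|_2^2\le CK^2\rho+\rho^{-2}\|\na n\|_2^2$, with $C\ge1$. The choice $\rho=\|n\|_2^2/(2CK^2)$ yields $\|n\|_2^6\lesssim K^4\|\na n\|_2^2$. Inserting this in the differential inequality proves \eqref{decayA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The inequalities \eqref{HB} are strict at $t=0$. By Proposition \ref{pro:B}, Theorem \ref{thm:local} and continuity, the solution is global and they hold for all $t$. Letting $k_*\to\infty$ gives \eqref{estB}.
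\end{proof}

\subsection{Notations}
We write $\lan r\ran=(1+|r|^2)^{1/2}$ and $\|F\|_{H^s}=\|\lan\na\ran^sF\|_2$. The $L^2$ inner product is $\lan F,G\ran$. Horizontal averages are viewed as functions on $\T\times\R$ unless stated otherwise. Symbols and the corresponding Fourier multipliers share the same name. For $F=\sum_kF_k(y)e^{ikz}$ and $m\in\{2,\infty\}$ we set
\[
\|F\|_{a,m}=\Big(\sum_k\lan k\ran^{2a}\|F_k\|_{L^m_y}^2\Big)^{1/2}.
\]
In convolutions we write $r=p+q$, where $r=(k,\eta)$ is the output frequency and $p=(\ell,\xi)$ is the frequency of the velocity.

Except in the proof of Theorem \ref{thm:local}, constants never depend on $\kappa,\nu,\ep,k_*$ or $T$. In the proof of Proposition \ref{pro:A} they may depend on $K$ and $\tau_*$. In the proof of Proposition \ref{pro:B} they are universal unless they carry a subscript $K$.

\section{Vorticity Estimates}\label{sec:fluid}
Subsections \ref{sec:rem} and \ref{sec:avg} are set under the assumptions of Proposition \ref{pro:A}, and Subsection \ref{sec:wOm} under those of Proposition \ref{pro:B}.

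\subsection{Remainder Estimates}\label{sec:rem}
For $\ep\le1/2$, condition \eqref{condA} implies
\begin{equation}\label{par}
\kappa^{1/24}\le\ep^2,\qquad \kappa^{2/3}\le\ep W,\qquad W^{2/3}\le\kappa^{1/12}\kappa^{1/3}.
\end{equation}
We have $\|\omega_\ini\|_2\le W/2$ and $\frac12\frac d{dt}\|\Om\|_2^2+\nu\|\na_L\Om\|_2^2\le\|\cF\|_2\|\Om\|_2$. Thus \eqref{HA} gives
\begin{equation}\label{enstrophy}
\|\Om(t)\|_2\le W,\qquad \nu\int_0^T\|\na_L\Om\|_2^2\,dt\le W^2.
\end{equation}
Define $\cU(t)=\|\Lambda^{2/3}U_\nq(t)\|_2$, so that $\cU\le\|\Lambda U_\nq\|_2\le W$. For $k\ne0$ we have
\[
\|F_k\|_\infty^2\le\|F_k\|_2\|(\pa_y^tF)_k\|_2,\qquad (\pa_y^tU^{(2)})_k=-ikU_k^{(1)},\qquad \|(\na_LU)_k\|_2=\|\Om_k\|_2.
\]
Summing in $k$ and using $\|\Lambda^{5/6}U_\nq\|_2\le\cU^{1/2}W^{1/2}$, we find
\begin{equation}\label{Uinf}
\|U^{(2)}\|_{1/6,\infty}\lesssim\cU,\qquad \|U_\nq\|_{1/3,\infty}\lesssim\cU^{1/2}W^{1/2},\qquad \|U_\nq\|_{5/12,\infty}\lesssim\cU^{1/4}W^{3/4}.
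\end{equation}
The next lemma shows that, on average over long times, $\cU$ is at most of order $W^{4/3}$.

\begin{lem}[Averaged inviscid damping]\label{lem:damp}
There are a universal constant $C$ and an absolutely continuous function $\phi$ on $[0,T]$ such that
\begin{equation}\label{damp}
|\phi|\le C,\qquad \cU^2\le W^2\phi'+CW^{8/3}.
\end{equation}
In particular,
\begin{equation}\label{dampint}
\int_0^T\cU^2\,dt\lesssim W^2+TW^{8/3},\qquad \int_0^T\theta\,\cU^2\,dt\lesssim W^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=\eta-kt$ and $\rho_k=W^{-2/3}|k|^{1/3}$. Define the real, even symbol
\[
m(t,r)=\frac{\operatorname{sgn}k}{|k|^{2/3}}\Big(\arctan\frac{\zeta}{|k|}-\arctan\frac{\zeta}{\rho_k}\Big)\mathbf 1_{0<|k|\le1/W}.
\]
On its support $\rho_k\ge|k|$, so the bracket is at most $\arctan(\rho_k/|\zeta|)$ in modulus. Hence
\begin{equation}\label{mbd}
|m|\lesssim1,\qquad |\zeta m|\le W^{-2/3}|k|^{-1/3},\qquad |km|\lesssim W^{-1/2}|k|^{-1/6}.
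\end{equation}
For $0<|k|\le1/W$,
\[
-\pa_tm=\frac{|k|^{4/3}}{k^2+\zeta^2}-\frac{|k|^{1/3}\rho_k}{\rho_k^2+\zeta^2}\ge\frac{|k|^{4/3}}{|r_t|^2}-W^{2/3}.
\]
The resulting lower bound also holds for $|k|>1/W$, where it is negative. Thus $Q=\lan m\Om,\Om\ran$ satisfies $|Q|\lesssim W^2$ and
\[
Q'+\cU^2\le W^{8/3}+2|\lan U\cdot\na_L\Om,m\Om\ran|+C\nu\|\na_L\Om\|_2^2+CW\|\cF\|_2.
\]
We integrate by parts in the contribution of $U_\nq$. By \eqref{prod}, \eqref{Uinf} and \eqref{mbd},
\begin{align*}
|\lan U^{(2)}\Om,\pa_y^tm\Om\ran|&\lesssim\|U^{(2)}\|_{1/6,\infty}\|\Om\|_2\|\pa_y^tm\Om\|_{1/3,2}\lesssim\cU W^{4/3},\\
|\lan U_\nq^{(1)}\Om,\pa_zm\Om\ran|&\lesssim\|U_\nq\|_{1/3,\infty}\|\Om\|_2\|\pa_zm\Om\|_{1/6,2}\lesssim\cU^{1/2}W^2.
\end{align*}
For the contribution of $U_0$ we apply Lemma \ref{lem:comm} with the widths $|k|$ and $\rho_k\ge|k|$:
\[
|\lan U_0^{(1)}\pa_z\Om,m\Om\ran|\lesssim\|\Om_0\|_2\sum_{k\ne0}|k|^{1/3}|k|^{-1/2}\|\Om_k\|_2^2\lesssim W^3.
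\]
Young's inequality now gives, with a universal $C_1$,
\[
Q'+\tfrac12\cU^2\le C_1\big(W^{8/3}+\nu\|\na_L\Om\|_2^2+W\|\cF\|_2\big).
\]
By \eqref{HA} and \eqref{enstrophy}, the function
\[
\phi=\frac2{W^2}\Big(-Q+C_1\int_0^t\big(\nu\|\na_L\Om\|_2^2+W\|\cF\|_2\big)dt'\Big)
\]
satisfies \eqref{damp}. Integration gives the first bound in \eqref{dampint}. For the second, $|\int_0^T\theta\phi'\,dt|\lesssim1$ after an integration by parts, and $\kappa^{-1/3}W^{8/3}\le W^2$ by \eqref{par}.
\end{proof}

\subsection{The $z$-average Estimate}\label{sec:avg}
By \eqref{app} and \eqref{HA}, $\|N\|_X\lesssim1$. By \eqref{Uinf}, \eqref{chem} and \eqref{par}, the right-hand side of \eqref{eqU0} has $L^2$ norm at most $C(W^2+\kappa)\lesssim\kappa^{1/3}W$. The $L^2$ energy estimate and the embedding $H^1(\R)\subset L^\infty(\R)$ then give
\begin{equation}\label{U0}
\|U_0\|_\infty\lesssim\|U_0\|_2+\|\Om_0\|_2\lesssim W(1+\kappa^{1/3}t).
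\end{equation}

\subsection{The Weighted Estimate}\label{sec:wOm}
Let $\cT(F)=\lan[A,U\cdot\na_L]F,AF\ran$. Suppose that $\pa_tF+U\cdot\na_LF-\iota\Delta_LF=G$ with $\iota\ge\mu$. By \eqref{ED},
\[
-\frac{\pa_tA}A+\iota|r_t|^2\ge g_1+\tfrac14\mu^{1/3}|k|^{2/3}+\tfrac14\iota|r_t|^2.
\]
Since $\na_L\cdot U=0$, it follows that
\begin{equation}\label{energy}
\frac12\frac d{dt}\|AF\|_2^2+\frac14\cD_\iota(F)\le|\cT(F)|+\lan AG,AF\ran.
\end{equation}

\begin{lem}\label{lem:wOm}
If $\ep_*$ is a small enough universal constant, then on $[0,T]$
\[
\|A\Om(t)\|_2^2+\frac14\int_0^t\cD_\nu(\Om)\,dt'\le\ep_*^2\mu^{2/3}+C\cB^2\frac{\kappa^2}\mu\int_0^t\cD_\kappa(N_\nq)\,dt'.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:tri} and \eqref{HB} give $|\cT(\Om)|\lesssim\ep_*\cD_\nu(\Om)$. Split the force as
\[
\cF=\kappa\na_L^\perp\cdot(N\cG N_\nq)+\kappa\,\pa_zN\,\cG^{(2)}N_0.
\]
By \eqref{echo}, $\|A\cG N_\nq\|_2\le\|\sqrt{g_1}AN_\nq\|_2$. In the first term we integrate by parts and use \eqref{Aprod}. The second term does not couple different values of $k$, so we can move half a $z$-derivative onto $\Om$. With \eqref{ED} we obtain
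\begin{align*}
|\lan A\cF,A\Om\ran|&\lesssim\kappa\cB\big(\|\sqrt{g_1}AN_\nq\|_2\|\na_LA\Om\|_2+\|\Lambda^{1/2}AN\|_2\|\Lambda^{1/2}A\Om\|_2\big)\\
&\lesssim\cB\kappa\mu^{-1/2}\cD_\kappa(N_\nq)^{1/2}\cD_\nu(\Om)^{1/2}.
\end{align*}
Insert these bounds in \eqref{energy}, apply Young's inequality and integrate.
\end{proof}

\section{Cell Density Estimates}\label{sec:cell}
Subsection \ref{sec:P} completes the proof of Proposition \ref{pro:A}, and Subsection \ref{sec:wN} that of Proposition \ref{pro:B}.

\subsection{The Deviation from the Approximate Density}\label{sec:P}
The function $P$ solves
\begin{equation}\label{eqP}
\pa_tP+U\cdot\na_LP-\kappa\Delta_LP=-U\cdot\na_LN^\app-\kappa\na_L\cdot J,\qquad J=N\cG N-\bar N\cG\bar N.
\end{equation}
Let $f=\Lambda^{2/3}P$, which has zero average, and take $\phi$ from Lemma \ref{lem:damp}. Define
\begin{gather*}
E_\nq=e^{-\phi}\lan Mf,f\ran,\qquad
D_\nq=\|\sqrt{g_2}f\|_2^2+\kappa^{1/3}\|\Lambda^{1/3}f\|_2^2+\kappa\|\na_Lf\|_2^2+W^{-2}\cU^2\|f\|_2^2,\\
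E_0=\lan MP_0,P_0\ran,\qquad D_0=\|\sqrt{g_2}P_0\|_2^2+\kappa\|\pa_yP_0\|_2^2,\qquad D=D_0+D_\nq,\\
S=(1+\kappa^{-2/3}\theta)\,\cU^2+\kappa^{-1/3}W^2\theta,\qquad R=\kappa^{-1/3}W=2\ep\kappa^{7/24}.
\end{gather*}
The sum $E_0+E_\nq$ is comparable to $\|P\|_X^2$. The two energies obey the following inequalities.

\begin{lem}\label{lem:Pnq}
There is a universal $\delta>0$ such that $E_\nq'+\delta D_\nq\lesssim S+\ep^2D_0$.
\end{lem}

\begin{lem}\label{lem:P0}
We have $E_0'+\frac12D_0\lesssim S+\ep^2D_\nq+(\kappa+\kappa^{1/3}\theta)E_0$.
\end{lem}

We first use them to close the bootstrap.

\begin{proof}[Proof of Proposition \ref{pro:A}]
By \eqref{dampint}, \eqref{par} and $T\le\tau_*/\kappa$,
\[
\int_0^T\cU^2\,dt\lesssim W^2+\kappa^{-1}W^{8/3}\lesssim\kappa^{1/12}R^2,\qquad \int_0^TS\,dt\lesssim R^2.
\]
Add the two lemmas and absorb the terms containing $\ep^2$. Since $P(0)=0$ and $\int_0^T(\kappa+\kappa^{1/3}\theta)\,dt\lesssim1$, Gr\"onwall's inequality gives
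\begin{equation}\label{Pbound}
\sup_{[0,T]}\|P\|_X^2+\int_0^TD\,dt\lesssim R^2.
\end{equation}
For small $\ep$ this proves $\|P\|_X\le\kappa^{1/4}$.

To estimate the force we need the sharper bound
\begin{equation}\label{L1}
\int_0^TD_\nq^{1/2}\,dt\lesssim\ep\kappa^{-1/2}R.
\end{equation}
By \eqref{Pbound}, the times $t\le2\kappa^{-1/2}$ contribute at most $C\kappa^{-1/4}R$, which is acceptable. Suppose that $T>2\kappa^{-1/2}$. Since $E_\nq\lesssim\kappa^{-1/3}D_\nq$, there is $t_1\in[\kappa^{-1/2},2\kappa^{-1/2}]$ with $E_\nq(t_1)\lesssim\kappa^{1/6}R^2$. Using $\cU\le W$, we also have
\[
\int_{t_1}^TS\,dt\lesssim\kappa^{1/12}R^2+R^2\int_{\kappa^{-1/2}}^\infty\theta\,dt\lesssim\kappa^{1/12}R^2.
\]
Integrating Lemma \ref{lem:Pnq} over $[t_1,T]$ and using \eqref{par} and \eqref{Pbound}, we get $\int_{t_1}^TD_\nq\,dt\lesssim\ep^2R^2$. The Cauchy-Schwarz inequality gives \eqref{L1}.

We now bound the two terms of $\cF$ in \eqref{eqOm}. By \eqref{chem}, $\|\cG N\|_\infty\lesssim1$. Also $\|\pa_zN\|_2\lesssim\theta+\kappa^{-1/6}D_\nq^{1/2}$. Hence
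\[
\kappa\int_0^T\|\pa_zN\,\cG^{(2)}N\|_2\,dt\lesssim\kappa^{2/3}+\ep\kappa^{1/3}R\lesssim\ep W.
\]
The symbol of $\cG^{(1)}$ is bounded by $|k|/|r_t|^2$. So \eqref{Orr} gives $\|\cG^{(1)}N^\app\|_\infty\lesssim\lan t\ran^{-2}\|N^\lin\|_{H^5}$, and \eqref{echo} gives
\[
\|\cG^{(1)}P\|_\infty\lesssim\sum_{k\ne0}\int\frac{|k|^{1/3}}{|r_t|^2}|\hat f|\,d\eta
\lesssim\|\sqrt{g_2}f\|_2\Big(\sum_{k\ne0}\int\frac{|k|^{-4/3}}{|r_t|^2}\,d\eta\Big)^{1/2}\lesssim D^{1/2}.
\]
The function $1+\kappa^{-1/3}\theta$ has $L^2(0,T)$ norm at most $C\kappa^{-1/2}$. Thus \eqref{app}, \eqref{Pbound} and \eqref{par} imply
\begin{align*}
\kappa\int_0^T\|\pa_y^tN\,\cG^{(1)}N\|_2\,dt
&\lesssim\kappa\int_0^T\big(1+\kappa^{-1/3}\theta+\kappa^{-1/2}D^{1/2}\big)\big(\lan t\ran^{-2}+D^{1/2}\big)dt\\
&\lesssim\kappa^{2/3}+\kappa^{1/2}(R+R^2)\lesssim\ep W.
\end{align*}
Altogether $\int_0^T\|\cF\|_2\,dt\le C(K,\tau_*)\ep W$, which is at most $W/4$ for small $\ep$.
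\end{proof}

It remains to prove the two lemmas. Both use the following bounds for the right-hand side of \eqref{eqP}. We have $U\cdot\na_LN^\app=U^{(2)}\pa_y^tN^\app+U^{(1)}\pa_zN^\lin$. For $\ell\ne0$, \eqref{echo} yields
\[
\lan k\ran^{2/3}|\hat U^{(2)}(p)|=\lan k\ran^{2/3}\frac{|\ell|}{|p_t|}|\hat U(p)|\lesssim\lan q\ran^{8/3}\sqrt{g_2(t,r)}\,|\ell|^{2/3}|\hat U(p)|.
\]
Moreover, $\|\lan q\ran^{8/3}\hat G\|_{L^1(\mathbb Z\times\R)}\lesssim\|G\|_{H^4}$, which we apply to $G=\pa_y^tN^\app$. By \eqref{app} and \eqref{U0},
\[
\|U^{(1)}\pa_zN^\lin\|_X\lesssim(\cU+\|U_0\|_\infty)\|N^\lin\|_{H^5}\lesssim W\theta.
\]
Young's convolution inequality therefore shows that, for every $\psi\in L^2$,
\begin{equation}\label{source}
\big|\big\lan\lan\pa_z\ran^{2/3}(U\cdot\na_LN^\app),\psi\big\ran\big|\lesssim S^{1/2}\|\sqrt{g_2}\psi\|_2+W\theta\|\psi\|_2.
\end{equation}
Next, $J_\nq=(N\cG N-N_0\cG N_0)_\nq$. By \eqref{chem} and $\|N\|_X+\|\bar N\|_X\lesssim1$,
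\begin{equation}\label{J}
\|J_\nq\|_X\lesssim\|N_\nq\|_X\lesssim\theta+\|f\|_2,\qquad \|J\|_X\lesssim\|N-\bar N\|_X\lesssim\theta+\|f\|_2+\|P_0\|_2.
\end{equation}
Finally, \eqref{par} and the definitions give
\begin{equation}\label{aux}
\kappa^{1/2}\theta\le\kappa^{-1/6}W\theta\le S^{1/2},\qquad \|f\|_2\le\kappa^{-1/6}D_\nq^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:Pnq}]
Differentiate $E_\nq$. By \eqref{ED}, the term $\pa_tM$ and the diffusion produce the first three terms of $D_\nq$. By \eqref{damp}, the factor $e^{-\phi}$ produces the last one, up to an error $CW^{2/3}\|f\|_2^2\lesssim\kappa^{1/12}D_\nq$ that we absorb. Thus, for a universal $\delta>0$,
\begin{align*}
E_\nq'+2\delta D_\nq&\lesssim|\lan U_0^{(1)}\pa_zf,Mf\ran|+|\lan\Lambda^{2/3}(U_\nq\cdot\na_LP),Mf\ran|\\
&\quad+|\lan\Lambda^{2/3}(U\cdot\na_LN^\app),Mf\ran|+\kappa|\lan\Lambda^{2/3}J,\na_LMf\ran|=:T_1+T_2+T_3+T_4.
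\end{align*}
The arctangents in $M$ have widths $|j|$ and $(|k|/\kappa)^{1/3}$, and $\sum_{j\ne0}\lan k-j\ran^{-2}|j|^{-1/2}\lesssim\lan k\ran^{-1/2}$. Lemma \ref{lem:comm} and \eqref{ED} give
\[
T_1\lesssim W\sum_{k\ne0}\big(|k|^{1/2}+\kappa^{1/6}|k|^{5/6}\big)\|f_k\|_2^2\lesssim W\kappa^{-1/3}D_\nq\lesssim\ep D_\nq.
\]
In $T_2$ we use $|k|^{2/3}\le|k|^{1/4}(|\ell|^{5/12}+|k-\ell|^{5/12})$. We apply \eqref{prod} to the two resulting sums, with the exponents $(0,\frac23,0)$ and $(\frac5{12},\frac14,0)$ respectively. Then \eqref{Uinf} and interpolation give
\begin{align*}
T_2&\lesssim\|U_\nq\|_{5/12,\infty}\|\na_LP\|_X\|\Lambda^{1/4}f\|_2
\lesssim W\Big(\frac{\cU\|f\|_2}W\Big)^{1/4}\|\Lambda^{1/3}f\|_2^{3/4}\,\kappa^{-1/2}D^{1/2}\\
&\lesssim W\kappa^{-5/8}D_\nq^{1/2}D^{1/2}=2\ep D_\nq^{1/2}D^{1/2}.
\end{align*}
This step determines the exponent $5/8$. By \eqref{source}, \eqref{J} and \eqref{aux},
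\[
T_3+T_4\lesssim S^{1/2}D_\nq^{1/2}+\kappa^{1/3}D_\nq.
\]
For small $\ep$, the lemma follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P0}]
We have $(U\cdot\na_LP)_0=\pa_y(U^{(2)}P_\nq)_0$. By \eqref{Uinf},
\[
\|(U^{(2)}P_\nq)_0\|_2\lesssim\cU\|f\|_2\le WD_\nq^{1/2}.
\]
Test \eqref{eqP} with $MP_0$ and use \eqref{source}, \eqref{J} and \eqref{aux}. This gives
\[
E_0'+D_0\lesssim\Big((W\kappa^{-1/2}+\kappa^{1/3})D_\nq^{1/2}+S^{1/2}+\kappa^{1/2}\|P_0\|_2\Big)D_0^{1/2}+W\theta\|P_0\|_2.
\]
Here $W\kappa^{-1/2}+\kappa^{1/3}\lesssim\ep$ and $W\theta\|P_0\|_2\le S+\kappa^{1/3}\theta E_0$. Young's inequality finishes the proof.
\end{proof}

\subsection{The Weighted Estimates of the Cell Density}\label{sec:wN}
We work under the assumptions of Proposition \ref{pro:B}. Considering the cases $\mu=\nu$ and $\mu=\kappa$ separately, we see from \eqref{condB} that
\begin{equation}\label{parB}
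\kappa\mu^{-5/6}\le\ep_1^{1/6}.
\end{equation}

\begin{lem}\label{lem:wN}
Let $\ep_*$ be a small enough universal constant. There is $\cB=\cB(K)$ such that, if $\ep_1$ is small in terms of $K$, then
\[
\sup_{[0,T]}\|AN\|_2\le\cB,\qquad \int_0^T\cD_\kappa(N_\nq)\,dt\lesssim_K1.
\]
\end{lem}

\begin{proof}
Write $N\cG N=N_0\cG N_0+\tilde J$. By \eqref{Aprod}, \eqref{HB} and \eqref{parB}, and since $\cB\ge1$,
\begin{equation}\label{Jt}
\kappa\|A\tilde J\|_2^2+\kappa\|AN_\nq\|_2^2\lesssim\kappa\cB^2\|AN_\nq\|_2^2\le\cB^2\ep_1^{1/6}\cD_\kappa(N_\nq).
\end{equation}
By \eqref{sub} and conservation of mass, for every $\alpha>0$,
\[
\kappa\|A(N_0\cG N_0)\|_2^2+\kappa\|AN_0\|_2^2\le\alpha\cD_\kappa(N_0)+C_{\alpha,K}\,\kappa.
\]
By Lemma \ref{lem:tri} and \eqref{HB},
\[
|\cT(N)|\lesssim\ep_*\cD_\kappa(N)+\mu^{-1/3}\cD_\nu(\Om)^{1/2}\cD_\kappa(N)^{1/2}\|AN\|_2.
\]
Insert these bounds in \eqref{energy}, after integrating the aggregation term by parts. If $\ep_*$, $\alpha$ and $\cB^2\ep_1^{1/6}$ are below a universal constant, we obtain
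\begin{equation}\label{ODE}
\frac d{dt}\|AN\|_2^2+\frac14\cD_\kappa(N)+\kappa\|AN\|_2^2\le C\mu^{-2/3}\cD_\nu(\Om)\|AN\|_2^2+C_K\kappa.
\end{equation}
Here $C_K$ does not depend on $\cB$. By \eqref{HB}, $C\mu^{-2/3}\int_0^T\cD_\nu(\Om)\,dt\le16C\ep_*^2\le1$. Gr\"onwall's inequality gives $\|AN\|_2^2\le e(K^2+C_K)$, and we define $\cB^2$ to be this number. Integrating \eqref{ODE} then shows that
\begin{equation}\label{window}
\int_I\cD_\kappa(N)\,dt\lesssim_K1\quad\text{for every interval $I\subset[0,T]$ with $|I|\le\kappa^{-1}$.}
\end{equation}

This handles the times $t\le\kappa^{-1}$. For later times we estimate $N_\nq$ alone. Testing \eqref{eqN} with $A^2N_\nq$ gives
\[
\frac12\frac d{dt}\|AN_\nq\|_2^2+\frac14\cD_\kappa(N_\nq)\le|\cT(N_\nq)|+\kappa\|A\tilde J\|_2\|\na_LAN_\nq\|_2+\|A(U^{(2)}\pa_yN_0)\|_2\|AN_\nq\|_2.
\]
By \eqref{Orr}, $|\hat U^{(2)}(p)|\lesssim\min\{1,\lan p\ran^3\lan t\ran^{-2}\}|\hat\Om_\nq(p)|$. Together with \eqref{Asub}, this yields
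\[
\|A(U^{(2)}\pa_yN_0)\|_2\lesssim\cB\|A\Om_\nq\|_2+\lan t\ran^{-2}\|A\Om\|_2\|\pa_yN_0\|_{H^5}.
\]
We use Lemma \ref{lem:tri}, \eqref{HB}, \eqref{Jt} and the bound $\|AF_\nq\|_2\le\mu^{-1/6}\cD_\mu(F_\nq)^{1/2}$. Young's inequality gives
\[
\frac d{dt}\|AN_\nq\|_2^2+\frac14\cD_\kappa(N_\nq)\lesssim_K\mu^{-2/3}\cD_\nu(\Om)+\kappa^{-1}\lan t\ran^{-4}\cD_\kappa(N).
\]
By \eqref{HB} and \eqref{window}, the integral of the right-hand side over $[\kappa^{-1},T]$ is $\lesssim_K1+\kappa^3\sum_{j\ge1}j^{-4}$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:B}]
Fix $\ep_*$ so that Lemmas \ref{lem:wOm} and \ref{lem:wN} apply, and take $\cB$ from Lemma \ref{lem:wN}. That lemma improves the bound on $N$. The two lemmas and \eqref{parB} give
\[
\|A\Om(t)\|_2^2+\frac14\int_0^t\cD_\nu(\Om)\,dt'\le\big(\ep_*^2+C_K\ep_1^{1/3}\big)\mu^{2/3}.
\]
Finally, choose $\ep_1$ small enough for Lemma \ref{lem:wN} and so that $C_K\ep_1^{1/3}\le\ep_*^2$.
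\end{proof}

\appendix
\section{}
\subsection{Miscellaneous}
\begin{lem}
Let $a_1,a_2,a_3\ge0$. Suppose that their sum exceeds $\frac12$, or that it equals $\frac12$ and each $a_i<\frac12$. Then
\begin{equation}\label{prod}
\sum_{k,\ell}\|F_\ell\|_\infty\|G_{k-\ell}\|_2\|H_k\|_2\lesssim\|F\|_{a_1,\infty}\|G\|_{a_2,2}\|H\|_{a_3,2}.
\end{equation}
Moreover,
\begin{equation}\label{chem}
\|\cG F\|_\infty\lesssim\|F\|_X,\qquad \|F\,\cG G\|_X\lesssim\|F\|_X\|G\|_X.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{prod}, apply H\"older's inequality and the Sobolev embeddings on $\T$ to the three functions whose Fourier coefficients are $\|F_k\|_\infty$, $\|G_k\|_2$ and $\|H_k\|_2$. The symbol of $\cG$ is bounded by $\lan\eta-kt\ran^{-1}$, so $\|(\cG F)_k\|_\infty\lesssim\|F_k\|_2$. Then \eqref{chem} follows in the same way, since $H^{2/3}(\T)$ is an algebra whose elements have summable Fourier coefficients.
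\end{proof}

\begin{lem}[The one-dimensional problem]\label{lem:1D}
If $h=h(y)$ and $\|h\|_{L^1}\le K$, then for every $\alpha>0$
\begin{equation}\label{sub}
\|h\|_{H^5}^2+\|h\,\cG h\|_{H^5}^2\le\alpha\|\pa_yh\|_{H^5}^2+C_{\alpha,K}.
\end{equation}
For $K$-admissible data, the solution of \eqref{1D} is global and $\sup_\tau\|\bar n\|_{H^5}\lesssim_K1$. For each $b>0$ there is $\tau_*(K,b)\ge1$ such that $\|\bar n(\tau)\|_2\le b$ for all $\tau\ge\tau_*$.
\end{lem}

\begin{proof}
Let $Y=\|\pa_yh\|_{H^5}$. Split the frequencies at $\rho\ge1$ and use $|\hat h|\lesssim K$:
\[
\|h\|_{H^5}\lesssim K\rho^{11/2}+Y\rho^{-1},\qquad \|h\|_{H^4}\lesssim K\rho^{9/2}+Y\rho^{-2},\qquad \|h\|_\infty\lesssim K\rho+Y\rho^{-11/2}.
\]
The kernel of $(1-\pa_y^2)^{-1}$ is $\frac12e^{-|y|}$. Hence $\|\cG h\|_\infty\le K$ and $\|h\cG h\|_{H^5}\lesssim K\|h\|_{H^5}+\|h\|_\infty\|h\|_{H^4}$. With $\rho=(1+Y)^{2/13}$ we get $\|h\|_{H^5}+\|h\cG h\|_{H^5}\lesssim_K(1+Y)^{11/13}$, which implies \eqref{sub}.

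The solution $\bar n$ is nonnegative and conserves mass. The $H^5$ energy estimate and \eqref{sub} give $\frac d{d\tau}\|\bar n\|_{H^5}^2+\|\bar n\|_{H^5}^2\le C_K$. So $\bar n$ is global and bounded in $H^5$.

For the decay, let $j=\pa_y\bar n-\bar n\pa_y\bar c$ and $a\in(0,1]$. Consider the regularized free energy
\[
\mathcal E=\int_\R\Big((\bar n+a)\log\Big(1+\frac{\bar n}a\Big)-\frac12\bar n\bar c\Big)dy.
\]
Since $0\le\bar c\le K$, we have $\mathcal E\ge-K^2$. Also $\mathcal E(0)\le C_K\log(e+1/a)$. From $\pa_\tau\bar n=\pa_yj$ we obtain
\[
\frac{d\mathcal E}{d\tau}=-\int_\R\frac{j\,(j-a\pa_y\bar c)}{\bar n+a}\,dy\le-\frac12\int_\R\frac{j^2}{\bar n+a}\,dy+\frac a2\int_\R|\pa_y\bar c|^2\,dy.
\]
Integrate over $[0,1/a]$ and use the bound on $\|\bar n\|_{H^5}$. There is a time $\tau\le1/a$ at which $\|j\|_2^2\lesssim_Ka\log(e+1/a)$. The function $w=\bar ne^{-\bar c}$ satisfies $0\le w\le\bar n\le e^Kw$ and $|\pa_yw|\le|j|$. Nash's inequality gives, at that time,
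\[
\|\bar n\|_2^6\lesssim_K\|w\|_1^4\|\pa_yw\|_2^2\lesssim_Ka\log(e+1/a).
\]
Choose $a$ so small that $\|\bar n(\tau)\|_2\le\min\{b,1/(2C_0)\}$. The inequality \eqref{small} also holds for $\bar n(\kappa t,y)$, so the norm does not increase afterwards. Take $\tau_*=1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use the variables $(x,y)$, in which Sobolev norms are equivalent to those in $(z,y)$ on bounded time intervals. Constants may now depend on $\kappa$ and $s$. We have $\|\na u\|_{H^s}=\|\omega\|_{H^s}$. For $|\alpha|\le s$, the usual product estimates give
\begin{gather*}
\|[\pa^\alpha,v\cdot\na]F\|_2\lesssim(1+\|\na u\|_\infty)\|F\|_{H^s}+\|\omega\|_{H^s}\|F\|_\infty,\\
\|n\na c\|_{H^i}\lesssim\|n\|_{H^2}\|n\|_{H^i},\qquad i\in\{s,s+1\}.
\end{gather*}
The cell diffusion absorbs the extra derivative in the force. Thus $Y=\|n\|_{H^s}^2+\|\omega\|_{H^s}^2$ satisfies
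\begin{equation}\label{Hs}
Y'+\kappa\|\na n\|_{H^s}^2+\nu\|\na\omega\|_{H^s}^2\lesssim\big(1+\|\na u\|_\infty+\|n\|_{H^2}^2\big)Y
\end{equation}
for every $\nu\ge0$. Local existence and uniqueness follow by the standard energy method; see \cite[Chapter 3]{MB}, and \cite[Theorem 2.1]{He} for the present system with $\nu>0$. Even when $u_0$ does not decay, \eqref{eqU0} shows that $u_0(t)-u_0(0)\in L^2$, so differences of solutions can be estimated in $L^2$. Positivity follows from the maximum principle. Conservation of mass follows by a cutoff in $y$, since $u^{(2)}$ and $\na c$ are bounded.

Now suppose that $T_{\max}<\infty$ and that $\|n\|_2$ is bounded. All time norms below are over $[0,T_{\max})$, and constants may depend on the bounds already obtained. Since
\[
\Big|\int n\na c\cdot\na n\Big|\le\|n\|_4\|\na c\|_4\|\na n\|_2\lesssim\|n\|_2^{3/2}\|n\|_{H^1}^{3/2},
\]
the $L^2$ estimate gives $n\in L^2_tH^1$. The force in the vorticity equation has $L^2$ norm at most $C\|\na n\|_2^2$, so $\na u\in L^\infty_tL^2$. Next,
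\begin{align*}
\frac d{dt}\|n\|_{H^1}^2+2\kappa\|\na n\|_{H^1}^2&\lesssim\|n\|_{H^1}^2+\|\na u\|_2\|\na n\|_4^2+\|n\na c\|_{H^1}\|n\|_{H^2}\\
&\lesssim(1+\|n\|_{H^1})\|n\|_{H^1}\|n\|_{H^2}.
\end{align*}
Young's and Gr\"onwall's inequalities give $n\in L^\infty_tH^1$. In the $H^2$ estimate we integrate by parts once in the term where two derivatives fall on $u$. This gives
\begin{align*}
\frac d{dt}\|n\|_{H^2}^2+2\kappa\|\na n\|_{H^2}^2&\lesssim\|n\|_{H^2}^2+\|\na u\|_2\big(\|\na^2n\|_4^2+\|\na n\|_\infty\|n\|_{H^3}\big)+\|n\|_{H^1}\|n\|_{H^2}\|n\|_{H^3}\\
&\lesssim\|n\|_{H^2}^{1/2}\|n\|_{H^3}^{3/2}.
\end{align*}
Hence $n\in L^\infty_tH^2\cap L^2_tH^3$. The force then lies in $L^1_tL^\infty$, and $\omega$ is bounded by the maximum principle. Combining \eqref{Hs} with the Beale-Kato-Majda inequality
\[
\|\na u\|_\infty\lesssim(1+\|\omega\|_2+\|\omega\|_\infty)\log(e+Y),
\]
we find that $Y$ stays bounded. This contradicts maximality.
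\end{proof}

\subsection{Fourier Multipliers}
\begin{lem}
For $\iota>0$,
\begin{equation}\label{ED}
\iota^{1/3}|k|^{2/3}\le\gamma_\iota+\iota|r_t|^2,\qquad \iota^{1/2}|k|\le\iota^{1/3}|k|^{2/3}+\iota k^2.
\end{equation}
If $r=p+q$ and $p=(\ell,\xi)$ with $\ell\ne0$, then for $a\in\{1,2\}$
\begin{gather}
\lan t\ran\lesssim\lan p\ran|p_t|,\label{Orr}\\
\frac{|\ell|^a}{|p_t|^2}\le g_a(t,p),\qquad \frac{|\ell|^a}{|p_t|^2}\le2\lan q\ran^4g_a(t,r).\label{echo}
\end{gather}
\end{lem}

\begin{proof}
The first inequality in \eqref{ED} follows from $(1+w^2)^{-1}+w^2\ge1$ with $w=\iota^{1/3}|k|^{2/3}(t-\eta/k)$. The second is $w\le w^{2/3}+w^2$ with $w=\iota^{1/2}|k|$. For \eqref{Orr}, use $t\le|\xi|+|\xi-\ell t|$ and $|p_t|\ge1$. For \eqref{echo}, keep only the term $j=\ell$ of $g_a$, and note that $\ell^2+(\eta-\ell t)^2\le2\lan\eta-\xi\ran^2|p_t|^2$.
\end{proof}

\begin{lem}[Commutator with a rough shear]\label{lem:comm}
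Let $b=b(y)$ be real with $b'\in L^2(\R)$. For every $\eta_0\in\R$ and every width $\rho>0$,
\[
\Big\|\Big[\arctan\frac{-i\pa_y-\eta_0}\rho,\,b\Big]\Big\|_{L^2(\R)\to L^2(\R)}\lesssim\rho^{-1/2}\|b'\|_{L^2(\R)}.
\]
Moreover, $2\lan b\,\pa_zF,\mathfrak mF\ran=\lan[\mathfrak m,b]\pa_zF,F\ran$ for real $F$ and every bounded, real, even symbol $\mathfrak m$.
\end{lem}

\begin{proof}
The derivative of $\arctan(\eta/\rho)$ is the Fourier transform of $\frac12e^{-\rho|y|}$. So the multiplier has a principal value kernel of modulus $e^{-\rho|y|}/(2|y|)$. Since $|b(y)-b(y')|\le\|b'\|_2|y-y'|^{1/2}$, the kernel of the commutator is at most $\|b'\|_2e^{-\rho|y-y'|}|y-y'|^{-1/2}$. Young's inequality gives the bound. The identity holds because $\mathfrak m$ is symmetric and $b\,\pa_z$ is antisymmetric.
\end{proof}

\begin{lem}
The functions $\Gamma_1,\Gamma_2$ are nonnegative and universally bounded. For $r=p+q$,
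\begin{equation}\label{Gam}
|\Gamma_1(r)-\Gamma_1(q)|\lesssim\mu^{1/3}\lan t\ran|p|,\qquad \Gamma_2(r)\lesssim\frac{\lan t\ran}{\lan r\ran},\qquad |\pa_\eta A(r)|\lesssim\lan k\ran^{-1/3}A(r).
\end{equation}
Furthermore,
\begin{gather}
\frac{A(r)}{A(p)A(q)}\lesssim\frac{\lan r\ran^5}{\lan p\ran^5\lan q\ran^5}\exp\Big(-\tfrac15\mu^{1/3}t\,\mathbf 1_{\ell\ne0,\ \ell\ne k}\Big),\label{Asub}\\
\|A(FG)\|_2\lesssim\|AF\|_2\|AG\|_2.\label{Aprod}
\end{gather}
\end{lem}

\begin{proof}
For real $k$ with $|k|\ge1$, let $a=\mu^{1/3}|k|^{2/3}\eta/k$ and $b=\mu^{1/3}|k|^{2/3}t$. Then $\Gamma_1=\arctan a-\arctan(a-b)$ lies in $[0,\min\{\pi,b\}]$, and $|\pa_\eta\Gamma_1|\le\mu^{1/3}|k|^{-1/3}$. Since $w/(1+w^2)$ is $1$-Lipschitz,
\[
|a\,\pa_a\Gamma_1|=\Big|\frac a{1+a^2}-\frac{a-b}{1+(a-b)^2}-\frac b{1+(a-b)^2}\Big|\le2b.
\]
As $k\pa_k=-\frac13a\pa_a+\frac23b\pa_b$, we get $|\pa_k\Gamma_1|\le2\mu^{1/3}t$. Also $\Gamma_1(0,\eta)=0$ and $\Gamma_1(\pm1,\eta)\le\mu^{1/3}t$. These facts prove the first bound in \eqref{Gam}.

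Next we claim that
\[
\int_0^t\frac{|j|\,dt'}{j^2+(\eta-jt')^2}\lesssim\min\Big\{\frac1{|j|},\frac t{|\eta|}\Big\}.
\]
The integral is at most $\pi/|j|$, which suffices if $|\eta|\le2|j|t$. Otherwise the integrand is at most $1/|\eta|$. Summing in $j$ gives $\Gamma_2\lesssim\min\{\lan k\ran^{-1},t/|\eta|\}$, and the second bound follows. From $|\pa_\eta g_1|\le g_1$ we get $|\pa_\eta\Gamma_2|\lesssim\lan k\ran^{-1}$. With the bound on $\pa_\eta\Gamma_1$, this proves the third.

The function $\sigma$ is even, and it is concave and nondecreasing on $[0,\infty)$ with $\sigma(0)=0$. Hence it is subadditive. If $\ell$ and $k-\ell$ are both nonzero, then
\[
\sigma(\ell)+\sigma(k-\ell)-\sigma(k)\ge2\sigma(1)-\sigma(2)\ge2-2^{2/3}>\tfrac25.
\]
This gives \eqref{Asub}. Young's convolution inequality then gives \eqref{Aprod}.
\end{proof}

\begin{lem}[Commutator estimate]\label{lem:tri}
With a universal constant,
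\[
|\cT(F)|\lesssim\mu^{-1/3}\Big(\|A\Om\|_2\,\cD_\mu(F)+\cD_\mu(\Om)^{1/2}\cD_\mu(F)^{1/2}\|AF\|_2\Big).
\]
\end{lem}

\begin{proof}
Adding a constant to $U_0^{(1)}$ does not change the commutator, so it is determined by $\Om$. Let $p\wedge q$ denote the determinant, and note that $p\wedge q=p_t\wedge q_t$. By Plancherel's theorem,
\[
|\cT(F)|\lesssim\sum_{k,\ell}\iint\cK\,|A\hat\Om(p)|\,|A\hat F(q)|\,|A\hat F(r)|\,d\xi\,d\eta,\qquad
\cK=\frac{|p\wedge q|}{|p_t|^2}\,\frac{|A(r)-A(q)|}{A(p)A(q)}.
\]
We bound $\cK$ in three regions. In each we then use Young's convolution inequality and the fact that $\lan\cdot\ran^{-2}\in L^2(\mathbb Z\times\R)$.

\emph{Case 1: $\ell=0$.} Here $|p\wedge q|/|p_t|^2=|k|/|\xi|$. The mean value theorem and \eqref{Gam} give $\cK\lesssim|k|^{2/3}(\lan p\ran^{-5}+\lan q\ran^{-5})$. The contribution is at most
\[
C\|A\Om\|_2\|\Lambda^{1/3}AF\|_2^2\lesssim\mu^{-1/3}\|A\Om\|_2\,\cD_\mu(F).
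\]

\emph{Case 2: $\ell\ne0$ and $2|p|\le|q|$.} Now $\lan r\ran$ and $\lan q\ran$ are comparable. We use the inequality $|a-b|\le\max\{a,b\}|\log(a/b)|$ for $a,b>0$. By \eqref{Gam} and \eqref{Asub},
\[
\frac{|A(r)-A(q)|}{A(p)A(q)}\lesssim\lan p\ran^{-5}\Big(\frac{|p|+\lan t\ran}{\lan q\ran}+\mu^{1/3}\lan t\ran|p|\Big).
\]
With the first term use $|p\wedge q|\le|p||q|$, and with the second use $|p\wedge q|\le|p_t||q_t|$. Then \eqref{Orr} gives
\[
\cK\lesssim\lan p\ran^{-3}\big(1+\mu^{1/3}|q_t|\big).
\]
Since $\ell\ne0$, at least one of $q$ and $r$ has nonzero horizontal frequency. The contribution is therefore at most
\[
C\|A\Om_\nq\|_2\big(\|AF_\nq\|_2+\mu^{1/3}\|\na_LAF\|_2\big)\|AF\|_2\lesssim\mu^{-1/3}\cD_\mu(\Om)^{1/2}\cD_\mu(F)^{1/2}\|AF\|_2.
\]

\emph{Case 3: $\ell\ne0$ and $|q|<2|p|$.} By \eqref{Asub} and the bound $A(p)\gtrsim\lan q\ran^5e^{\mu^{1/3}t/2}$,
\[
\frac{A(r)+A(q)}{A(p)A(q)}\lesssim\lan q\ran^{-5}\exp\Big(-\tfrac15\mu^{1/3}t\,\mathbf 1_{\ell\ne k}\Big).
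\]
Also $|p_t\wedge q_t|\le2|q||p_t|+|\ell||k-\ell|t$. The last term vanishes if $\ell=k$. Otherwise we use $te^{-\mu^{1/3}t/5}\lesssim\mu^{-1/3}$. With \eqref{echo} we obtain
\[
\cK\lesssim\lan q\ran^{-4}\Big(1+\mu^{-1/3}\frac{|\ell|}{|p_t|^2}\Big)\lesssim\lan q\ran^{-2}\Big(1+\mu^{-1/3}\sqrt{g_1(t,p)\,g_1(t,r)}\Big).
\]
The contribution is at most
\[
C\big(\|A\Om_\nq\|_2\|AF_\nq\|_2+\mu^{-1/3}\|\sqrt{g_1}A\Om\|_2\|\sqrt{g_1}AF\|_2\big)\|AF\|_2,
\]
which obeys the same bound as in Case 2.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{BH} J. Bedrossian and S. He. Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.} 49, 2017.
\bibitem{BM} J. Bedrossian and N. Masmoudi. Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations. \emph{Publ. Math. IH\'ES} 122, 2015.
\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang. The Sobolev stability threshold for 2D shear flows near Couette. \emph{J. Nonlinear Sci.} 28, 2018.
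\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame. Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations}, No. 44, 2006.
\bibitem{CCWZ} X. Chen, S. Cui, W. Wang and Y. Zhang. Blow-up suppression for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system. arXiv:2610.41507.
\bibitem{CWY} Y. Chen, W. Wang and G. Yang. Quantitative blow-up suppression for the Patlak-Keller-Segel(-Navier-Stokes) system via Couette flow on $\R^2$. arXiv:2511.12915.
\bibitem{CWWW} S. Cui, L. Wang, W. Wang and J. Wei. On the sharp critical mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow. arXiv:2506.10578.
\bibitem{DWZ} W. Deng, J. Wu and P. Zhang. Stability of Couette flow for 2D Boussinesq system with vertical dissipation. arXiv:2004.09292.
\bibitem{DL} R. DiPerna and P.-L. Lions. Global weak solutions of Vlasov-Maxwell systems. \emph{Comm. Pure Appl. Math.} 42, 1989.
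\bibitem{GH} Y. Gong and S. He. On the $8\pi$-critical-mass threshold of a Patlak-Keller-Segel-Navier-Stokes system. \emph{SIAM J. Math. Anal.} 53, 2021.
\bibitem{GL1} D. Guo and X. Luo. Long time inviscid damping near Couette in Sobolev spaces. arXiv:2511.21583.
\bibitem{GL2} D. Guo and X. Luo. Inviscid damping without derivatives near Couette flow. arXiv:2608.24840.
\bibitem{He} S. He. Enhanced dissipation and blow-up suppression in a chemotaxis-fluid system. \emph{SIAM J. Math. Anal.} 55(4):2615--2643, 2023. arXiv:2207.13494.
\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao. Suppression of chemotactic singularity by buoyancy. arXiv:2305.01036.
\bibitem{JL} W. J\"ager and S. Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329, 1992.
\bibitem{KS} E. Keller and L. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26, 1970.
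\bibitem{KX} A. Kiselev and X. Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.} 222, 2016.
\bibitem{Knobel} N. Knobel. Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow. arXiv:2505.23391.
\bibitem{KT} F. Kong and K. Tawri. Suppression of blow-up in two-dimensional Keller-Segel systems by stochastic Couette flows. arXiv:2609.25551.
\bibitem{LXX} H. Li, Z. Xiang and X. Xu. Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Poiseuille flow. \emph{J. Differential Equations} 434:113301, 2025.
\bibitem{LZ} Z. Lin and C. Zeng. Inviscid dynamical structures near Couette flow. \emph{Arch. Ration. Mech. Anal.} 200, 2011.
\bibitem{MB} A. Majda and A. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.
\bibitem{MZ} N. Masmoudi and W. Zhao. Stability threshold of two-dimensional Couette flow in Sobolev spaces. \emph{Ann. Inst. H. Poincar\'e C} 39, 2022.
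\bibitem{NZ} B. Niu and W. Zhao. Improved stability threshold of the two-dimensional Couette flow for Navier-Stokes-Boussinesq systems via quasi-linearization. Preprint, 2024.
\bibitem{Patlak} C. Patlak. Random walk with persistence and external bias. \emph{Bull. Math. Biophys.} 15, 1953.
\bibitem{Wang} L. Wang. Blow-up suppression for the Patlak-Keller-Segel-Navier-Stokes system by Taylor-Couette flow outside a disk. arXiv:2611.25442.
\bibitem{WZ} D. Wei and Z. Zhang. Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow. \emph{Tunis. J. Math.} 5(3), 2023.
\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi. Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. \emph{J. Funct. Anal.} 280, 2021.
\bibitem{ZZ} Z. Zhang and R. Zi. Stability threshold of Couette flow for 2D Boussinesq equations in Sobolev spaces. \emph{J. Math. Pures Appl.} 179, 2023.
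\end{thebibliography}
\end{document}
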